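\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\vol}{vol}
\newcommand{\elem}{\varepsilon}
\newcommand{\del}{\!\setminus\!}
\begin{document}
\sloppy
\title[Structure in quadratically dense classes]{The structure of matroids with quadratic growth-rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Geelen, Gerards and Whittle conjectured that the density of a minor-closed class of matroids with quadratic growth-rate is explained by perturbations of frame matroids. We prove an approximate form of this statement that assumes neither representability nor connectivity. If a simple rank-$r$ member of such a class has at least $r(\log r)^{O(1)}$ elements, then almost all of its elements are the edges of a graph whose forests are independent and whose components are bounded-rank lifts of frame matroids. If the class is asymptotically no denser than the cliques, then almost all of the elements form a graphic matroid.
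\end{abstract}
\maketitle

\section{Introduction}

A matroid on the edge set of a graph $G$ is a \emph{frame matroid on $G$} if, for some collection of `balanced' cycles, its independent sets are the edge sets in which no cycle is balanced and no component has two cycles (see \cite{zas}). A matroid $M$ is a \emph{rank-$j$ lift} of a matroid $N$ on the same ground set if every flat of $N$ is a flat of $M$ and $r(M)=r(N)+j$. Our main result is as follows.

\begin{theorem}\label{main}
For all integers $\ell\ge2$ and $n\ge3$ there is an integer $c$ with the following property. Let $M$ be a simple matroid of rank $r\ge2$ with no $U_{2,\ell+2}$-minor and no rank-$n$ projective geometry minor, and let $0<\delta\le\frac12$. Then there is a graph $G$ with $E(G)\subseteq E(M)$ such that
\begin{enumerate}
\item\label{m1} $|E(M)-E(G)|\le\delta|M|+r(\delta^{-1}\log r)^c$,
\item\label{m2} every forest of $G$ is independent in $M$, and
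\item\label{m3} for each component $G'$ of $G$, the matroid $M|E(G')$ is a lift, of rank at most $c$, of a frame matroid on $G'$.
\end{enumerate}
\end{theorem}

The hypotheses come from the theory of growth-rates. For a minor-closed class $\cM$, let $h_{\cM}(r)$ be the largest size of a simple member of rank at most $r$. Geelen, Kabell, Kung and Whittle (see \cite{gkw}) found the possible orders of magnitude of this function.

\begin{theorem}[Growth-rate Theorem]
Let $\cM$ be a minor-closed class that omits some simple rank-$2$ matroid. Then $h_{\cM}(r)=O(r)$; or $\cM$ contains the graphic matroids and $h_{\cM}(r)=O(r^2)$; or, for some prime power $q$, the class $\cM$ contains the $\GF(q)$-representable matroids and $h_{\cM}(r)=O(q^r)$.
\end{theorem}

A class of the second kind is called \emph{quadratically dense}. The excluded minors in Theorem~\ref{main} define such a class, and every quadratically dense class is contained in one defined in this way.

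Geelen, Gerards and Whittle \cite{ggw15} announced that, over a finite field, the highly connected members of these classes are bounded perturbations of frame matroids or their duals, and conjectured that representability is not needed. Grace and van Zwam \cite{gvz} showed that a further hypothesis, such as the presence of a large clique minor, is required. For general matroids, the closest earlier result is due to Geelen and Nelson \cite{gn17}, who obtained the conjectured structure when there is a spanning clique. Their paper \cite{gn15}, and that of Geelen, Nelson and Walsh \cite{gnw}, determine growth-rates by contracting a dense matroid onto a clique of bounded size. Those arguments describe a small minor, whereas Theorem~\ref{main} describes the matroid itself. For representable matroids, an exact criterion for having a frame representation was recently proved in \cite{triples}.

Theorem~\ref{main} does not settle the conjecture. It discards some elements, and it says nothing when $|M|/r$ is below a power of $\log r$. On the other hand, it applies at every greater density, it needs no connectivity, and the only perturbations that it uses are lifts.

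\subsection*{Consequences}
If a class is not substantially denser than the cliques, then the lifts and the unbalanced cycles disappear.

\begin{theorem}\label{graphic}
Let $\cM$ be a quadratically dense minor-closed class with $\liminf h_{\cM}(r)/r^2<1$. There is an integer $c'$ such that, for $0<\delta\le\frac12$, every simple $M\in\cM$ of rank $r\ge2$ can be made graphic by deleting at most $\delta|M|+r(\delta^{-1}\log r)^{c'}$ elements.
\end{theorem}

The signed-graphic matroids, whose growth-rate function is $r^2$, show that the constant $1$ is best possible. The theorem covers the classes with eventual growth-rate $\binom{r+1}{2}$ that are characterised in \cite{gn15}. By the bounds in \cite{gnw}, it also covers the golden-mean matroids and the $\Delta$-modular matroids.

The term $\delta|M|$ in Theorem~\ref{main} can be removed by using several graphs. Suppose that $|M|=dr$ with $d\ge(2\log r)^{4c}$. The choice $\delta=d^{-1/(2c)}\log r$ leaves at most $d^{1-1/(4c)}r$ elements, and $d=O(r)$, so iteration gives the following.

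\begin{corollary}
In the setting of Theorem~\ref{main}, all but $r(2\log r)^{4c}$ elements of $M$ are covered by $O(1+\log\log r)$ graphs satisfying (\ref{m2}) and (\ref{m3}).
\end{corollary}

One step in our argument is of separate interest.

\begin{theorem}\label{cocircuit}
For each quadratically dense minor-closed class $\cM$ there are $c_1,\gamma>0$ such that every $M\in\cM$ of rank $r\ge1$, simple or not, has a cocircuit of size at most $c_1r^{-\gamma}|M|$.
\end{theorem}

Geelen \cite{geelen} proved that a simple matroid with no long line and no large clique as a minor has a cocircuit of size $o(r)$; Theorem~\ref{cocircuit} gives $O(r^{1-\gamma})$. It also shows that no proper minor-closed class of binary codes is asymptotically good, which Nelson and van Zwam \cite{nvz} deduced from the announced structure theorem.

\subsection*{Method}
We look for the vertices of $G$ among the cocircuits whose complements are highly connected. This is in the spirit of Tutte's use of non-separating cocircuits \cite{tutte}, and the families of cocircuits that result resemble the frameworks of \cite{quasi}. Section~\ref{defects} shows that a few such cocircuits always fit together as vertices do, apart from a bounded number of exceptions; the argument is related to the `stacks' used by Geelen and Nelson. The main difficulty is to show that enough of these cocircuits exist. We do this for expanders in Section~\ref{expanders}, and then cut an arbitrary matroid into expanders.

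\section{Preliminaries}

Our terminology follows \cite{oxley}. The number of elements of $M$ is $|M|$, and the number of \emph{points} (rank-$1$ flats) is $\elem(M)$. The \emph{codimension} of a flat $H$ is $r(M/H)$. We write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. Logarithms are binary. Graphs may have parallel edges but have no loops.

For the rest of the paper we fix a quadratically dense minor-closed class $\cM$, and an integer $\alpha$ with $\elem(M)\le\alpha r(M)^2$ for all $M\in\cM$. A \emph{constant} depends only on $\cM$.

A matroid $N$ is \emph{framed} by a basis $V$ if each element is spanned by at most two members of $V$. The members of $V$ are \emph{joints}, and the \emph{ends} of an element form the minimal set of joints spanning it. We use two facts.
\begin{enumerate}[(F1)]
\item If $V'\subseteq V$ and $X\subseteq E(N)-V$, then the elements of $X$ have at most $2r_{N/V'}(X)$ ends outside $V'$ in total.
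\item In any contraction of $N$, the points containing joints are independent, and each element is spanned by at most two of them.
\end{enumerate}
For the first, consider the ends of a basis for $X$ in $N/V'$; for the second, contract one element at a time.

Two matroids are \emph{within distance $j$} if one can be turned into the other by at most $j$ elementary lifts and projections. A rank-$j$ lift of $N$ is within distance $j$ of $N$, and taking corresponding minors does not increase distance. If $N_1$ is an elementary lift of $N_2$, then $r_{N_1}-r_{N_2}$ is nondecreasing with values in $\{0,1\}$. So, if $N_1$ and $N_2$ are within distance $j$, then their rank functions differ by at most $j$, and the following holds.
\begin{enumerate}
\item[(D)] For every chain $X_0\subseteq X_1\subseteq\cdots$, we have $(N_1|X_i)/X_{i-1}=(N_2|X_i)/X_{i-1}$ for all but at most $j$ values of $i$.
\end{enumerate}

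We rely on four known theorems. They are, in order, from \cite{gw}, from \cite[Theorem 1.2]{gn17}, from \cite[Lemma 8.5 and Corollary 8.6]{gn15}, and the form of Tutte's Linking Theorem given in \cite{ggw07}.

\begin{theorem}\label{linear}
For each $m\ge1$ there is an integer $a(m)\ge1$ such that every $M\in\cM$ with $\elem(M)>a(m)r(M)$ has an $M(K_{m+1})$-minor.
\end{theorem}

\begin{theorem}\label{spanning}
There is a constant $k\ge1$ such that, if $M\in\cM$ has a spanning restriction $M(K_{m+1})$, and $V$ is the set of edges at one vertex of this clique, then $M$ is within distance $k$ of a matroid framed by $V$.
\end{theorem}

\begin{theorem}\label{onto}
For each $m\ge1$ there is an integer $f(m)$ with the following property. If $M\in\cM$ is vertically $(m+1)$-connected and has an $M(K_{f(m)+1})$-minor, and $r_M(X)\le m$, then $M$ has a minor $N$ such that $N|X=M|X$ and $N\del X$ is a spanning $M(K_{m+1})$-restriction of $N$.
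\end{theorem}

\begin{theorem}\label{tlt}
For disjoint $X,Y\subseteq E(M)$, there is a minor $N$ of $M$ on $X\cup Y$ such that $N|X=M|X$, $N|Y=M|Y$, and $\sqcap_N(X,Y)$ is the minimum of $\sqcap_M(Z,E(M)-Z)$ over all $Z$ with $X\subseteq Z\subseteq E(M)-Y$.
\end{theorem}

With $k$ as in Theorem~\ref{spanning}, we fix the constants
\[\tau=9k,\qquad t=2k+1,\qquad \mu=\alpha(\tau+2)^2.\]

A set $X$ is \emph{$s$-solid} in $M$ if $\sqcap(A,B)\ge s$ whenever $X=A\cup B$ and neither $A$ nor $B$ spans $X$. Equivalently, $M|X$ is vertically $(s+1)$-connected. For a flat $H$, a point $P$ of $M/H$ is \emph{$s$-heavy} if $r_M(P)>s$, and is \emph{light} otherwise. We omit $s$ when it is understood.

\begin{lemma}\label{solid}
Let $X$ be an $s$-solid set in $M$.
\begin{enumerate}[(a)]
\item The flat $\cl(X)$ is $s$-solid.
\item If $Y$ is $s$-solid and $\sqcap(X,Y)\ge s$, then $X\cup Y$ is $s$-solid.
\item If $X$ is a flat and $P$ is a heavy point of $M/X$, then $X\cup P$ is $s$-solid.
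\item If $r(X)\ge s$, then every cocircuit of $M|X$ has rank at least $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of (a)--(c), write the set in question as $A\cup B$ with $\sqcap(A,B)<s$. We may assume that $B$ spans $X$, which proves (a). In (b), one of $A$ and $B$ spans $Y$, and it cannot be $A$. In (c), if $B$ misses $P$ then $\sqcap(A,B)\ge r(P)-1\ge s$; so $B$ spans $X\cup P$. For (d), cover $X$ by the cocircuit and its complement.
\end{proof}

The next lemma replaces a solid set by a smaller one without changing its relationship with a given small set.

\begin{lemma}\label{link}
Let $H$ be an $s$-solid set in $M\in\cM$, and let $A\subseteq E(M)-H$ satisfy $|A|\le m\le s$. In each of the following cases, $M$ has a minor $N$ on a set $J\cup A$, where $J\subseteq H$, such that $N|A=M|A$ and $N/J=(M/H)|A$.
\begin{enumerate}[(a)]
\item The set $J$ is any given subset of $H$ of rank at least $m$, and $N|J=M|J$.
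\item We have $\elem(M|H)>a(f(m))r(H)$, and $N|J\cong M(K_{m+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $E(M)=H\cup A$, let $B$ be a basis of $M/H$, and put $M'=M/B$. Then $M|H$ is a spanning restriction of $M'$, so $E(M')$ is $s$-solid in $M'$. Theorem~\ref{tlt} in case (a), or Theorems~\ref{linear} and~\ref{onto} in case (b), gives a minor $N'=M'/C\del D$ on $J\cup(A-B)$ in which $J$ is spanning, $N'|J$ is as required, and $N'|(A-B)=M'|(A-B)$.

Let $N=M/C\del D$. Since $B$ is skew to $H\supseteq C\cup J$, we have $N|J=N'|J$, $r_N(A)=r_M(A)$ and $r(N/J)=|B|$. Thus $M|A$ is a rank-$0$ lift of $N|A$, and $N/J$ is a rank-$0$ lift of $(M/H)|A$.
\end{proof}

\section{Stars}

A \emph{star family} in a matroid $M$ on $E$ is a collection $V$ of sets, each a union of cocircuits, such that no element lies in three of them. For $U\subseteq V$, let $\partial U$ and $E[U]$ be the sets of elements that lie in exactly one and exactly two members of $U$ respectively. Let $G(U)$ be the graph with vertex set $U$ and edge set $E[U]$, where incidence is membership. We call $U$ \emph{rooted} if $\partial U'\ne\varnothing$ for every nonempty $U'\subseteq U$.

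The complement of each $S\in V$ is a flat. So, if $X\cap S=\{e\}$, then $e$ is a coloop of $M|X$. We call this the \emph{leaf property}; it implies that the forests of $G(V)$ are independent.

\begin{lemma}\label{forest}
For each star family $V$ there is a set $C$ with $|C|\le|V|$ such that $r(X\cup C)\ge r(X)+|U|$ whenever $U\subseteq V$ is rooted and $X\cap\bigcup U=\varnothing$. In particular, if $U$ is rooted, then $E-\bigcup U$ has codimension at least $|U|$.
\end{lemma}
\begin{proof}
Add a vertex to $G(V)$ and make it the second end of each element of $\partial V$. Let $C$ be a maximal forest of this graph, so that $C$ meets every nonempty set $\partial U$. Given $U\ne\varnothing$ and $X$, choose $e\in C\cap\partial U$, and let $S\in U$ contain $e$. Then $e\notin\cl(X)$, and we apply induction to $U-\{S\}$ and $X\cup\{e\}$.
\end{proof}

\begin{lemma}\label{frame}
If $V$ is a rooted star family in $N$ and $r(N)\le|V|$, then $N|E[V]$ is a frame matroid on $G(V)$.
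\end{lemma}
\begin{proof}
For $U\subseteq V$, the set $E(N)-\bigcup(V-U)$ has rank at most $|U|$ by Lemma~\ref{forest}. So a connected subgraph with two cycles is dependent. Call a cycle balanced if it is dependent. By the leaf property, it remains to show that vertex-disjoint independent cycles $Q_1,\dots,Q_j$ have independent union.

Since $V$ is rooted, the component containing $Q_1$ has a vertex $S$ that contains an element $h\in\partial V$. Let $P$ be a shortest path from $S$ to the cycles, ending on $Q_j$ say, and let $U$ be the vertex set of $P\cup Q_j$. The set $P\cup Q_j$ is independent of size $|U|$, so it spans $h$. For $e\in Q_j$, the leaf property shows that the $|U|$-element set $(P\cup Q_j\cup\{h\})-\{e\}$ is independent in $N/(Q_1\cup\dots\cup Q_{j-1})$. Hence so is $P\cup Q_j$, and the result follows by induction on $j$.
\end{proof}

We also use the standard ball-growing lemma (see \cite{awerbuch}).

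\begin{lemma}\label{balls}
Let $G$ be a graph with at most $m\ge1$ edges, and let $0<\theta\le1$. Then $V(G)$ can be partitioned into sets that induce connected subgraphs of radius at most $1+\theta^{-1}\log m$, with at most $\theta|E(G)|$ edges between different parts.
\end{lemma}
\begin{proof}
Fix a vertex, and let $e_j$ count the edges inside the ball of radius $j$ around it. Take $j$ minimal such that at most $\theta e_j$ edges leave this ball. If $j\ge1$, then $m\ge e_j\ge(1+\theta)^{j-1}\ge2^{\theta(j-1)}$. Remove the ball and repeat.
\end{proof}

\section{Defects}\label{defects}

The definitions in this section depend on positive integers $s$ and $\rho$ with $s>(\tau+1)\rho$. A flat $H$ of $M$ is \emph{shallow} if it is $s$-solid, its codimension is at most $\rho$, and $M/H$ is spanned by its heavy points.

Suppose that, in addition, the heavy points are independent in $M/H$ and each element of $M/H$ is spanned by at most two of them. For each heavy point, the elements not spanned by $H$ and the other heavy points then form a cocircuit. These cocircuits are the \emph{stars of $H$}, and they form a rooted star family $V$ of size $r(M/H)$. If also
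\[r_M(E[U])\le|U|+\tau\quad\text{whenever $U\subseteq V$ and $G(U)$ is connected,}\]
then $H$ is \emph{tame}. A shallow flat that is not tame is a \emph{defect}. For example, in the truncation of a large clique, the edges avoiding three given vertices form a defect.

\begin{lemma}\label{stars}
The stars of a tame flat $H$ are precisely the cocircuits that avoid $H$ and have solid complement.
\end{lemma}
\begin{proof}
Stars have solid complement by Lemma~\ref{solid}(c). Conversely, let $H'\supseteq H$ be a solid hyperplane. There is a heavy point, so $r(H')\ge s$. If $H'$ is spanned by $H$ and the heavy points that it contains, then it is the complement of a star. Otherwise $M|H'$ has a cocircuit contained in $E[V]$. But $r(E[V])\le(\tau+1)\rho<s$, contrary to Lemma~\ref{solid}(d).
\end{proof}

The point of the next lemma is that $t$ does not depend on $\rho$.

\begin{lemma}\label{nested}
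There is an integer constant $c_0>\tau+1$ such that, if $s\ge c_0\rho^2$, then no $M\in\cM$ has sets
\[E_1\supseteq H_1\supseteq E_2\supseteq H_2\supseteq\dots\supseteq E_t\supseteq H_t\]
for which each $H_i$ is a defect of $M|E_i$ and $\elem(M|H_t)>c_0r(H_t)$.
\end{lemma}
\begin{proof}
Define
\begin{gather*}
q=3t(\tau+2),\qquad \sigma=2q+5k+1,\qquad b=(q+t)\sigma+2q,\\
\sigma'=3b+q+1,\qquad m=(q+t)\sigma'+2q,
\end{gather*}
and let $c_0$ be large in terms of these numbers and $a(f(m))$. Suppose that the sets exist.

For each $i$, \emph{mark} a collection of heavy points that forms a basis of $(M|E_i)/H_i$. We select one of the following three cases that applies, and define sets $C_i$, $T_i$ and $Y_i$, which are empty unless specified.
\begin{enumerate}[(i)]
\item There is another heavy point. Mark it as well. Choose two basis points in its fundamental circuit, and let $C_i$ contain one element from each of the other basis points.
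\item Some element $y$ has at least three basis points in its fundamental circuit. Choose three of them, let $C_i$ contain one element from each of the other basis points, and let $Y_i=\{y\}$.
\item The stars of $H_i$ are defined, and $r(E[U])>|U|+\tau$ for some connected $G(U)$. Let $T_i$ be a spanning tree of $G(U)$, and let $Y_i$ consist of $\tau+2$ further edges of $G(U)$ such that $T_i\cup Y_i$ is independent in $M$. Take a maximal subforest of $T_i$ in which no component has two vertices incident with $Y_i$. Let $C_i$ consist of this forest and one element from each heavy point whose star is not in $U$.
\end{enumerate}
In each case $C_i\cup T_i$ is independent in $M/H_i$, and $(M|E_i)/(H_i\cup C_i)$ has rank at most $2\tau+4$. Let $Z_i$ consist of $C_i\cup T_i\cup Y_i$ and an independent set of $\sigma'+t\rho$ elements from each marked point. The set $Z=Z_1\cup\dots\cup Z_t$ has size at most $c_0\rho^2\le s$. The \emph{$i$th layer} of a matroid on a subset of $Z$ is obtained by contracting its elements in $Z_j$ for $j>i$, and deleting its elements in $Z_j$ for $j<i$.

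\begin{claim}
There is a minor $M_2$ of $M$ on a set $H_t\cup A^+$, where $A^+\subseteq Z$ and $|A^+|\le m$, such that $M_2|H_t=M|H_t$ and $r(M_2/H_t)\le q$. Each layer of $M_2/H_t$ is spanned by marked points, there are at most $q+t$ of these in all, and each contains an independent set of $M_2$ of size $\sigma'$. Moreover, in each layer, either
\begin{enumerate}
\item the marked points are dependent,
\item some element is not spanned by two marked points, or
\item for some $j$, there are $j$ marked points and an independent set of $M_2$ with $j+\tau+1$ elements, each forming a triangle of the layer with two of these points.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim:]
Starting from $M|E_1$, apply Lemma~\ref{link}(a) for $i=1,\dots,t-1$ in turn, with $H=H_i$, $A=Z_1\cup\dots\cup Z_i$ and $J=E_{i+1}$. This is possible because $E_{i+1}$ contains a heavy point and so has rank greater than $s$. Then restrict to $H_t\cup Z$, and call the result $M_1$. It agrees with $M$ on $H_t$ and on each $Z_i$. Since each $H_i\cup Z_i$ spans $E_i$, the $i$th layer of $M_1/H_t$ is $(M/H_i)|Z_i$.

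It follows that $\bigcup_i(C_i\cup T_i)$ is independent in $M_1/H_t$. In case (iii), the independent set $T_i\cup Y_i$ can therefore be extended to one that contains all but $\tau+2$ elements of $\bigcup_jC_j$. So there is a set $C\subseteq\bigcup_jC_j$, omitting at most $t(\tau+2)$ elements, such that $C\cup T_i\cup Y_i$ is independent in $M_1$ for every $i$ in case (iii).

The matroid $M_1/(C\cup H_t)$ has rank at most $t(2\tau+4)+t(\tau+2)=q$. Its $i$th layer is obtained from $(M/H_i)|Z_i$ by contracting $C\cap Z_i$. Mark the points of this layer that come from marked points. They span the layer, they number at most one more than its rank, and each has rank at least $\sigma'$ in $M_1/C$, because $|C|\le t\rho$.

Cases (i) and (ii) give (1) and (2). In case (iii), the heavy points corresponding to $U$ merge into $j=|T_i-C|+1$ points. The set $(T_i-C)\cup Y_i$ has $j+\tau+1$ elements and is independent in $M_1/C$. Each of its edges joins two different components of the forest $C\cap T_i$, so its triangle survives the contraction. This gives (3).

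Finally, restrict $M_1/C$ to $H_t$, an independent $\sigma'$-element subset of each marked point, and the at most $2q$ elements needed for (2) and (3).
\end{proof}

Let $A\subseteq A^+$ consist of the elements needed for (2) and (3), together with $\sigma$ elements from each of the $\sigma'$-element sets. Thus $|A|\le b$. Let $Q=(M_2/H_t)|A$.

\begin{claim}
There are a matroid $N'$, framed by a set $V$ disjoint from $A$, and a set $V_1\subseteq V$, such that $N'|A$ is within distance $k$ of $M_2|A$, and $(N'/V_1)|A$ is within distance $2k$ of $Q$.
\end{claim}
\begin{proof}[Proof of claim:]
Apply Lemma~\ref{link}(b) to $M_2$, $H_t$ and $A^+$ to obtain $N$ and $J$. Let $V$ be the set of edges at a vertex of the clique $J$, and let $B\subseteq A$ be a basis of $N/J$. By Theorem~\ref{spanning}, $N/B$ is within distance $k$ of a matroid framed by $V$. Let $V_1$ be the set of ends of $A-B$ in that matroid. Then $|V_1|\le2b$ and $r_{N/V_1}(A)\le|B|+k$. So $(N/V_1)|A$ is a lift of $(N/J)|A=Q$ of rank at most $k$.

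Choose marked points forming a basis of each layer. Since $\sigma'>|V_1\cup A|+q$, we can greedily choose an element from each so as to obtain an independent set $B'$ that is skew to $V_1\cup A$ in $N$. This set is a basis of $N/J$. Thus $N/B'$ has $J$ as a spanning clique and agrees with $N$ on $V_1\cup A$. Theorem~\ref{spanning}, applied to $N/B'$, gives $N'$.
\end{proof}

Joints and ends now refer to $N'$. By (F1), the elements of $A$ have at most $2(q+2k)$ ends outside $V_1$. Each of the $\sigma$-element sets has rank at least $\sigma-k>2(q+2k)$ in $N'$, so it contains an element with an end in $V_1$. Call this element the \emph{representative} of its marked point. In $N'/V_1$, each representative is a loop or is parallel to a joint.

Since $t>2k$, property (D) gives an index $i$ for which $Q$ and $(N'/V_1)|A$ have the same $i$th layer. Let $X=A\cap(Z_{i+1}\cup\dots\cup Z_t)$ and $N''=N'/(V_1\cup X)$. The layer is a restriction of $N''$, and it is spanned by its marked points, each of which is parallel to a joint. By (F2), outcomes (1) and (2) are impossible. So (3) holds, with an independent set $Y$ and with marked points parallel in $N''$ to joints $v_1,\dots,v_j$.

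Let $x=r_Q(X)$, and let $V_2$ be the set of joints spanned by $V_1\cup X$ in $N'$. The representatives in $X$ span $Q|X$, so $|V_2-V_1|\ge x-2k$. Since $r_{N'/V_1}(X)\le x+2k$, we have $r_{N'/V_2}(X)\le4k$. By (F1), the set $\Omega$ of ends of $X$ outside $V_2$ has size at most $8k$.

By (F2), the ends of each element of $Y$ lie in the same points of $N''$ as two of $v_1,\dots,v_j$. A nonloop joint of $N''$ that is parallel to a different joint belongs to $\Omega$. Hence $\Omega\cup\{v_1,\dots,v_j\}$ spans $Y$ in $N'$, and
\[j+\tau+1=r_{M_2}(Y)\le r_{N'}(Y)+k\le j+9k,\]
a contradiction.
\end{proof}

\section{Small Cocircuits}

Let $\beta(r)$ be the maximum, over all simple rank-$r$ members of $\cM$ and all nonnegative weightings of total weight $1$, of the least weight of a cocircuit.

\begin{lemma}\label{beta}
$\beta(r)\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
Fix $m>k$, and consider a weighted rank-$r$ matroid $M\in\cM$. Suppose that $M$ has an $M(K_{m+1})$-minor. Then some rank-$m$ contraction $M'$ of $M$ is within distance $k$ of a matroid framed by $m$ joints. For some $k+1$ of these joints, the elements with an end among them have total weight at most $2(k+1)/m$. The other elements have rank at most $m-1$ in $M'$. So some cocircuit has weight at most $2(k+1)/m$.

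Otherwise, each rank-$j$ minor of $M$ has at most $a(m)j$ points. Repeatedly contract a point of greatest weight until the rank is $1$. The remaining nonloops form a cocircuit of weight at most $\prod_{j=2}^r\bigl(1-\frac{1}{a(m)j}\bigr)$, which tends to $0$.
\end{proof}

Let $\gamma=1/(9c_0)$. Weighting each point by its size, we see that the next result implies Theorem~\ref{cocircuit}.

\begin{theorem}
The function $r^\gamma\beta(r)$ is bounded.
\end{theorem}
\begin{proof}
Suppose not. Then there are arbitrarily large $r$ with $j^\gamma\beta(j)\le r^\gamma\beta(r)$ for all $j\le r$; asymptotic notation refers to these $r$. Take a simple rank-$r$ matroid $M\in\cM$ on $E$, with a weighting $w$ such that every cocircuit has weight at least $1$ and the total weight is $W=1/\beta(r)$. Then $W\to\infty$, and $W\le r^\gamma$ because $\beta(1)=1$.

If $F$ is a flat of codimension $j\ge1$, then some cocircuit avoiding $F$ has weight at most
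\begin{equation}\label{light}
\beta(j)w(E-F)\le(r/j)^\gamma w(E-F)/W.
\end{equation}
Both sides are therefore at least $1$. By Lemma~\ref{beta}, there is a constant $\rho$ such that each flat $F$ with $w(E-F)\le24t$ has codimension at most $\rho$. Also $w(E-F)\ge W(j/r)^\gamma\ge Wj/r$. So each set $X$ of rank $x\le3r/4$ satisfies
\begin{equation}\label{spread}
w(X)\le W\bigl(1-(1-x/r)^\gamma\bigr)\le4\gamma Wx/r.
\end{equation}
In particular, sets of bounded rank have weight $o(1)$, and sets of weight at least $W/2$ have more than $c_0r$ elements. Put $s=c_0\rho^2$ and $s'=\alpha\rho^2s+1$.

\begin{claim}\label{core}
For large $r$, each flat $F$ with $w(E-F)\le11t$ contains an $s'$-solid flat $H$ with $w(F-H)\le1$.
\end{claim}
\begin{proof}[Proof of claim:]
Consider a flat $F'$ with $w(E-F')\le11t+1$ that is not $s'$-solid. Write $F'=A\cup B$, where $B$ is a flat properly contained in $F'$, $r(A)\le r(B)$, and $\sqcap(A,B)<s'$. Let $j$ be the codimension of $B$. Then $j\le(r+\rho)/2$ and $r(A)\le j+s'\le3r/4$. By (\ref{spread}),
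\[w(A)\le\tfrac12Wj/r+o(1)\le\tfrac12w(E-B)+o(1).\]
As $w(E-B)\le11t+1+w(A)$, we get $w(E-B)\le24t$. Hence $j\le\rho$, and so $w(A)=o(1)$. Starting from $F$, repeatedly replace $F'$ by $B$. Each step increases the codimension and loses weight $o(1)$, so the process stops within $\rho$ steps.
\end{proof}

\begin{claim}\label{step}
For large $r$, if $E'$ is an $s'$-solid flat with $w(E-E')\le11t-10$, then $M|E'$ has a defect $H$, for the parameters $s$ and $\rho$, with $w(E'-H)\le10$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $H\subseteq E'$ be an $s$-solid flat with $w(E'-H)\le10$. Its codimension is at most $\rho$, so the union of the light points of $(M|E')/H$ has rank less than $s'$. By Lemma~\ref{solid}(d), this union contains no cocircuit of $M|E'$. Thus the heavy points span, and $H$ is shallow in $M|E'$. Suppose that every such $H$ is tame.

Let $V$ be the set of cocircuits of $M|E'$ that have weight at most $3$ and $s$-solid complement in $E'$. By Claim~\ref{core} and Lemma~\ref{stars}, any members of $V$ of total weight at most $9$ are stars of a single tame flat. So $V$ is a star family, and the weights of its members sum to at most $2W$. If $|V|>r/2-\rho$, then the $\rho+1$ members of least weight have total weight $o(1)$, and so are stars of one tame flat. This is impossible, so $|V|\le r/2-\rho$.

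Let $C\subseteq E'$ be given by Lemma~\ref{forest}, and let $B$ be a basis of $M/E'$. Since $r(B\cup C)\le r/2$, the bound (\ref{light}) gives a cocircuit $K$ of weight at most $2$ that avoids $B\cup C$. It meets $E'$, because $E'\cup B$ is spanning. By Claim~\ref{core}, there is a tame flat $H\subseteq E'-K$ of $M|E'$ with $w(E'-H)\le3$. Its stars belong to $V$, so $H\cup C$ spans $E'$. But $H\cup C$ avoids $K$, a contradiction.
\end{proof}

Applying the two claims alternately gives sets $E_1\supseteq H_1\supseteq\dots\supseteq E_t\supseteq H_t$, where $H_i$ is a defect of $M|E_i$ and $w(E-H_i)\le11i$. Since $w(H_t)\ge W/2$, this contradicts Lemma~\ref{nested}.
\end{proof}

\section{Expanders}\label{expanders}

Let $r_0\ge2$ and $\lambda\ge\log r_0$ be integers, where $\lambda$ exceeds a sufficiently large constant. From now on, solid sets, heavy points and defects refer to the parameters
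\[\rho=\lambda^{11/\gamma},\qquad s=\rho^3,\qquad D=\rho^9.\]
An \emph{expander} is a simple matroid $M\in\cM$, on a nonempty set $E$ and of rank at most $r_0$, such that
\begin{enumerate}[(E1)]
\item $|E-F|\ge D\,r(M/F)$ for every flat $F$, and
\item for every $F\subseteq E$, there is a solid flat $H$ of $M|F$ with $|E-H|\le\lambda|E-F|$.
\end{enumerate}
A flat $H$ is \emph{large} if $|E-H|\le|E|/\lambda$. An expander is \emph{clean} if it has no large defect. Throughout this section, $M$ is a clean expander on $E$.

By (E1), we have $|E|\ge Dr(M)$, and every cocircuit has at least $D$ elements. A light point has at most $\alpha s^2$ elements, and $\alpha\rho^2\cdot\alpha s^2<D$. So every solid flat of codimension at most $\rho$ is shallow, and if it is large then it is tame.

A \emph{system} is a set $V$ of cocircuits such that any $\lambda^5$ or fewer of its members are stars of a common large tame flat. A system is a star family, its members have solid complements, and any two of them share at most $\mu$ elements. For $U\subseteq V$, let $\vol(U)=\sum_{S\in U}|S|$, so that $\vol(U)\ge D|U|$.

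\begin{lemma}\label{radius}
Let $W$ be a system such that $G(W)$ is connected with radius at most $\lambda^4$. Then there is a nonempty set $W_0\subseteq W$ such that $|W_0|\le\lambda^5$, the graph $G(W_0)$ is connected, and
\[r(E[W])-|W|\le r(E[W_0])-|W_0|\le\tau.\]
\end{lemma}
\begin{proof}
Let $T$ be a breadth-first spanning tree grown from a central vertex, and extend it to a basis $T\cup Y$ for $E[W]$. Choose $Y'\subseteq Y$ of size $\min(|Y|,\tau+2)$. Let $W_0$ be the vertex set of the least subtree of $T$ containing the centre and the ends of the edges in $Y'$. Then $|W_0|\le\lambda^5$, so $|W_0|-1+|Y'|\le r(E[W_0])\le|W_0|+\tau$. Hence $Y'=Y$, and the lemma follows.
\end{proof}

\begin{lemma}\label{expand}
If $U$ is a system with $|\bigcup U|\le|E|/2$, then $|\partial U|\ge\lambda^{-2}\vol(U)$. In particular, $U$ is rooted.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{balls} to $G(U)$ with $\theta=\lambda^{-2}$. Since $|E|\le\alpha r_0^2$, each part $W$ has radius at most $\lambda^4$. A spanning tree of $G(W)$ is skew to $E-\bigcup W$, so Lemma~\ref{radius} gives $\sqcap(E[W],E-\bigcup W)\le\tau+1$.

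Apply (E2) to $F=E-\partial W$. The resulting solid set $H$ is spanned by either $H-\bigcup W$ or $H\cap E[W]$. In the first case, $H$ avoids $\bigcup W$. In the second, $H-\bigcup W$ has rank at most $\tau+1$, so $|E-H|\ge|E|/2-\mu\ge|E|/4$. In both cases,
\[\lambda|\partial W|\ge|E-H|\ge\tfrac12\bigl|\textstyle\bigcup W\bigr|\ge\tfrac14\vol(W).\]
At most $\frac12\lambda^{-2}\vol(U)$ edges join different parts. Summing over the parts gives $|\partial U|+\lambda^{-2}\vol(U)\ge\vol(U)/(4\lambda)$, which suffices.
\end{proof}

A flat $H$ is \emph{tidy} if it is large and there is a system $V$ with $\bigcup V=E-H$ and $|V|=r(M/H)$. There is no bound on the codimension here. Our goal is to show that every large solid flat is tidy.

For flats $H$ and $H'$, write $H\preceq H'$ if there are flats $H=F_0\subseteq\dots\subseteq F_j=H'$, with $j\ge0$, such that each $F_i-F_{i-1}$ is a heavy point of $M/F_{i-1}$.

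\begin{lemma}\label{unique}
A tidy flat $H$ has a unique system $V(H)$ as above. For each $S\in V(H)$, the set $S\cap\partial V(H)$ is empty or is a point of $M/H$. If $H\preceq H'$, then $H'$ is tidy and $V(H')\subseteq V(H)$.
\end{lemma}
\begin{proof}
Let $V$ be a system for $H$. For $S\in V$, put $P_S=S\cap\partial V$. The flat $H\cup P_S=E-\bigcup(V-\{S\})$ has codimension at least $|V|-1$, by Lemmas~\ref{forest} and~\ref{expand}. So, if $P_S\ne\varnothing$, then $P_S$ is a point of $M/H$, and $H\cup P_S$ is tidy with system $V-\{S\}$. Every other point lies in two members of $V$ and is light. By induction, each $H'\succeq H$ is tidy with a system contained in $V$.

It remains to prove uniqueness. We show that $V$ is the set of cocircuits $S$ with $H\preceq E-S$. We have just seen that all of these lie in $V$. Conversely, let $S\in V$. Starting from $H$, add heavy points avoiding $S$ for as long as possible, and let $U\cup\{S\}$ be the system of the resulting flat, where $S\notin U$. If $U\ne\varnothing$, then $|\partial U-S|\ge(\lambda^{-2}D-\mu)|U|>\alpha s^2|U|$, so there is another heavy point avoiding $S$. Thus $U=\varnothing$ and $H\preceq E-S$.
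\end{proof}

The next lemma is the heart of the proof. It produces all but a few of the stars over a flat from those over larger flats.

\begin{lemma}\label{generate}
Let $H$ be either empty or a large solid flat, and let $y=\min(|E-H|,|E|/\lambda)$. Suppose that every solid flat $H'\supseteq H$ with $|E-H'|<y$ is tidy. Then there is a system $V$, whose members avoid $H$, with $|V|\ge r(M/H)-\rho/2$.
\end{lemma}
\begin{proof}
We may assume that $H\ne E$. Let $F\supseteq H$ be a flat with $|E-F|<y/\lambda$. By (E2), it contains a solid flat $H'$ with $|E-H'|<y$. Any two large flats meet in a set of rank at least $s$, so $\cl(H\cup H')$ is solid by Lemma~\ref{solid}. Therefore
\begin{enumerate}
\item[($*$)] each flat $F\supseteq H$ with $|E-F|<y/\lambda$ contains a tidy flat that contains $H$.
\end{enumerate}
In the rest of this proof, all flats contain $H$. Call a tidy flat $F^*$ \emph{stable} if $F'\preceq F^*$ for every tidy flat $F'\subseteq F^*$.

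\begin{claim}
Each flat $F$ with $|E-F|<y/\lambda$ contains a stable flat $F^*$ with $|E-F^*|\le2\lambda^2|E-F|$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $\Gamma$ be the set of tidy flats $F'\subseteq F$ such that no heavy point of $M/F'$ is contained in $F$. It is nonempty, since we may add heavy points to the flat given by ($*$). Let $F^*$ be a minimal member of $\Gamma$.

Consider a tidy flat $F'\subseteq F^*$. Add heavy points contained in $F^*$ for as long as possible, to obtain a tidy flat $F''\subseteq F^*$. Each heavy point of $M/F''$ avoids $F^*$, so it lies in a heavy point of $M/F^*$, and therefore avoids $F$. Thus $F''\in\Gamma$, and $F''=F^*$ by minimality. So $F^*$ is stable.

Let $U=V(F^*)$. The set $F\cap\partial U$ is a union of at most $|U|$ light points, so it has size at most $\alpha s^2|U|\le\frac12\lambda^{-2}\vol(U)$. Lemma~\ref{expand} now gives $|E-F|\ge\frac12\lambda^{-2}\vol(U)\ge\frac12\lambda^{-2}|E-F^*|$.
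\end{proof}

Let $V$ be the union of the systems $V(F^*)$ over all stable flats $F^*$ with $|E-F^*|\le y/\lambda^7$. By ($*$), the intersection of any $\lambda^5$ of these flats contains a tidy flat $F'$. By stability and Lemma~\ref{unique}, their systems all lie in $V(F')$. Hence $V$ is a system.

Let $C$ be given by Lemma~\ref{forest}. It suffices to show that $r(M/(H\cup C))\le\rho/2$. If not, then, since $|E-H|\le\lambda y$, Theorem~\ref{cocircuit} gives a cocircuit $K$ avoiding $H\cup C$ with
\[|K|\le c_1(\rho/2)^{-\gamma}\lambda y\le y/(2\lambda^9).\]
By the claim, $E-K$ contains a stable flat $F^*$ with $V(F^*)\subseteq V$. The system $V(F^*)$ is rooted, so $F^*\cup C$ spans $M$. But this set avoids $K$, a contradiction.
\end{proof}

\begin{lemma}\label{tidy}
Every large solid flat $H$ is tidy.
\end{lemma}
\begin{proof}
We use induction on $|E-H|$. Lemma~\ref{generate} gives a system $V$ avoiding $H$ with $p=|V|\ge r(M/H)-\rho/2$. We must find the missing stars.

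We construct an ordering $S_1,\dots,S_p$ of $V$ and flats $H=J_0\subseteq\dots\subseteq J_p$, such that $P_i=J_i-J_{i-1}$ is a point of $M/J_{i-1}$ that lies in $S_i$, avoids $S_{i+1},\dots,S_p$, and satisfies
\begin{equation}\label{big}
|P_i|\ge D/(\alpha\lambda^2\rho^2)>\alpha s^2+\mu\lambda^5.
\end{equation}
Given $J_{i-1}$, let $U$ be the set of members of $V$ not yet used. By Lemma~\ref{expand}, some $S_i\in U$ contains at least $\lambda^{-2}D$ elements of $\partial U$. These elements and $J_{i-1}$ lie in the flat $E-\bigcup(U-\{S_i\})$, whose codimension is at least $|U|-1$. As $J_{i-1}$ has codimension at most $|U|+\rho/2$, they lie in at most $\alpha\rho^2$ points of $M/J_{i-1}$. Let $P_i$ be the largest of these points. It has the required properties, because each member of $U$ is a union of points of $M/J_{i-1}$.

Let $W\subseteq V$ with $|W|\le\lambda^5$, and put $J_i^W=J_i-\bigcup W$. By (\ref{big}), each $P_i$ has more than $\alpha s^2$ elements that lie in no member of $W-\{S_i\}$. Taking one such element for each $S_i\in W$ and using the leaf property, we get
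\[r(J_p^W)\le r(J_p)-|W|=r(H)+p-|W|.\]
On the other hand, the chain of flats $H=J_0^W\subseteq\dots\subseteq J_p^W$ gains more than $\alpha s^2$ elements at each of the $p-|W|$ steps with $S_i\notin W$, and is constant at the other steps. So each of the former steps adds exactly one point, which is heavy. Thus $J_p^W$ is large and solid, with codimension at most $\rho/2+\lambda^5\le\rho$, and is therefore tame.

Let $V'$ be the set of stars of the tame flat $J_p$. It is disjoint from $V$, and $|V\cup V'|=r(M/H)$. For each $W$ as above, the members of $W\cup V'$ avoid $J_p^W$ and have solid complements, so they are stars of $J_p^W$ by Lemma~\ref{stars}. Hence $V\cup V'$ is a system. By Lemmas~\ref{forest} and~\ref{expand}, the complement of its union has codimension at least $r(M/H)$, and so equals $H$.
\end{proof}

\begin{lemma}\label{piece}
There is a graph $G$ with $E(G)\subseteq E$ and $|E-E(G)|\le|E|/\lambda$ such that
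\begin{enumerate}[(a)]
\item for each connected subgraph $G'$ of $G$, the matroid $M|E(G')$ is a lift, of rank at most $\tau+1$, of a frame matroid on $G'$, and
\item each vertex $v$ has degree at most $\mu r(M)$, and no edge at $v$ is spanned by $E(G-v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=r(M)$. By Lemmas~\ref{generate} and~\ref{tidy}, there is a system of size at least $r-\rho/2$. By Lemma~\ref{expand}, each component $U$ of its graph with $\partial U=\varnothing$ has more than $|E|/2$ edges, so there is at most one such component. Removing one cocircuit if necessary, we obtain a rooted system $V$ with $r-\rho/2-1\le|V|\le r$. It is nonempty, since $r\ge D/\alpha$. For each $S\in V$, the flat $E-\bigcup(V-\{S\})$ has rank at most $\rho$. Hence $|E-E[V]|\le\alpha\rho^2r$.

Apply Lemma~\ref{balls} to $G(V)$ with $\theta=\lambda^{-2}$. For each part $W$, let $W_0$ be given by Lemma~\ref{radius}, and let $G$ be the union of the graphs $G(W-W_0)$. Then (b) holds, and
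\[|E-E(G)|\le\alpha\rho^2r+\lambda^{-2}|E|+\mu\lambda^5r\le|E|/\lambda.\]

For (a), fix a part $W$. The matroid $N=(M|E[W])/E[W_0]$ has rank at most $|W-W_0|$. The sets $S\cap E[W]$, for $S\in W-W_0$, form a star family in $N$, which is rooted because $G(W)$ is connected. By Lemma~\ref{frame}, $N|E[W-W_0]$ is a frame matroid on $G(W-W_0)$. The matroid $M|E[W-W_0]$ is a lift of it, of rank $\sqcap(E[W_0],E[W-W_0])$. This is at most $\tau+1$, since $r(E[W_0])\le|W_0|+\tau$ and a spanning tree of $G(W_0)$ is skew to $E[W-W_0]$. The conclusion is inherited by subgraphs.
\end{proof}

\section{The Main Result}

We keep the parameters of Section~\ref{expanders}. The following decomposition uses the usual charging argument for cutting a graph into expanders (see \cite{kvv}).

\begin{lemma}\label{decompose}
Let $M\in\cM$ be simple of rank $r_0$. There are disjoint sets $X_1,\dots,X_p$, covering all but at most $2Dr_0+(t+8\log r_0)|M|/\lambda$ elements, such that each $M|X_i$ is a clean expander and $\sqcap(X_i,X_1\cup\dots\cup X_{i-1})\le3s\log r_0$.
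\end{lemma}
\begin{proof}
We maintain a list of disjoint sets, each with a \emph{depth}, and discard any that become empty. Initially the list consists of $E(M)$, with depth $0$. There are two basic operations on a set $X$ in the list.
\begin{itemize}
\item To \emph{trim} $X$ is to replace it by a flat $F$ of $M|X$ with $|X-F|<D(r(X)-r(F))$.
\item To \emph{split} $X$ is to replace it by $B$ followed by $A$, where $(A,B)$ is a partition of $X$ with $2s\le r(A)\le r(B)$ and $\sqcap(A,B)<s$.
\end{itemize}
In a split, the depth of $A$ is one more than that of $X$. All other replacements preserve depth.

A set $X$ that is not solid has a partition $(A,B)$ in which $B$ is a proper flat of $M|X$, $r(A)\le r(B)$, and $\sqcap(A,B)<s$. If $r(A)\ge2s$, then we can split $X$. Otherwise $|A|\le4\alpha s^2<D$, and we can trim $X$ to $B$.

As long as some $M|X$ is not a clean expander, we take one of the following steps.
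\begin{enumerate}[(i)]
\item If (E1) fails, trim $X$.
\item If (E2) fails for a set $F$, replace $X$ by $F$. Then repeatedly trim or split as above, each time continuing with $B$, until a solid flat $H$ of $M|F$ is reached.
\item If $M|X$ is an expander with a large defect, replace $X$ by that defect.
\end{enumerate}
Each step discards an element or lengthens the list, so the process ends.

In a split we have $r(A)\le\frac34r(X)$, so no depth exceeds $3\log r_0$. For any set $O$, we have $\sqcap(A,O\cup B)\le\sqcap(A,B)+\sqcap(X,O)$. By induction, the local connectivity between a set of depth $d$ and the union of its predecessors is at most $sd$.

It remains to count the discarded elements. The sum of $\max(r(X)-s,r(X)/2)$ over the list starts below $r_0$ and never increases. A trim that lowers the rank by $j$ lowers this sum by at least $j/2$. So trims discard at most $2Dr_0$ elements.

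In (ii) we have $|F-H|>(\lambda-1)|X-F|$, so we can pay for $X-F$ by charging $2/\lambda$ to each element of $F-H$. Each charged element is discarded or has its depth increased. So no element is charged more than $4\log r_0$ times, and the charges total at most $8|M|\log r_0/\lambda$.

We pay for (iii) by charging $1/\lambda$ to each element of $X$. A large flat $H$ of an expander has more than $c_0r(H)$ elements, so by Lemma~\ref{nested} no element is charged $t$ times in this way.
\end{proof}

We can now prove the two remaining theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cM$ be the class defined by the excluded minors, let $r_0=r$, and let $\lambda=\lceil c_2\delta^{-1}\log r\rceil$ for a large constant $c_2$. Take $X_1,\dots,X_p$ from Lemma~\ref{decompose}. Let $G_i$ be the graph given by Lemma~\ref{piece} for $M|X_i$, and put $O_i=X_1\cup\dots\cup X_{i-1}$.

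Suppose that some forest of $G_i$ is a circuit of $M/O_i$. Let $v$ be a leaf of this forest, with incident edge $e$. Then $e$ is spanned by $O_i\cup E(G_i-v)$ but not by $E(G_i-v)$, so
\[\sqcap(E(G_i-v),O_i)<\sqcap(E(G_i),O_i).\]
Hence, after deleting at most $3s\log r$ vertices, every forest of $G_i$ is independent in $M/O_i$. This removes at most $3s\mu r(X_i)\log r\le|X_i|/\lambda$ edges.

Let $G$ be the disjoint union of the resulting graphs. It satisfies (\ref{m2}), and it satisfies (\ref{m3}) if $c\ge\tau+1$. Finally,
\[|E(M)-E(G)|\le2\lambda^{99/\gamma}r+(t+2+8\log r)|M|/\lambda.\]
Since $\delta^{-1}\log r\ge2$, this gives (\ref{m1}) when $c_2$ and then $c$ are large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphic}]
Let $c$ and $G$ be given by Theorem~\ref{main} with $\delta/2$ in place of $\delta$. After removing isolated vertices, $G$ has at most $2r$ vertices. By (\ref{m3}), a $j$-vertex subgraph of a component has rank at most $j+c$, and its pendant edges are coloops of it. In particular, edge multiplicities are bounded.

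By hypothesis there is an integer $m$ with $h_{\cM}(m+c)<2\binom m2$; put $p=\binom m2$. Bollob\'as and Thomason \cite{bt} proved that $22j$-connected graphs are $j$-linked. So there is a constant $z_0$ such that, in a $z_0$-connected graph, any disjoint vertex sets of total size $2p$ are contained in disjoint trees: give each of the vertices two private neighbours, and link the consecutive vertices of each set through them. Let $R=1+\lceil2\delta^{-1}\log(\alpha r^2)\rceil$ and $z=z_0+p(2R+1)$. Call a cycle \emph{short} if it has length at most $2R+1$.

Whenever a component has a vertex cut $Z$ with $|Z|<z$, let $A$ be the vertex set of the smallest piece left by removing $Z$, and delete the $O(z|A|)$ edges between $A$ and $Z$. Each vertex belongs to such a set $A$ at most $\log(2r)$ times. Afterwards, delete the components with at most $z$ vertices. At a cost of $O(zr\log r)$ edges, we have made every component $z$-connected.

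Suppose that some component has $p$ vertex-disjoint short independent cycles $Q_{ij}$, where $1\le i<j\le m$. Choose an edge $u_{ij}v_{ij}$ of each. There are disjoint trees $T_1,\dots,T_m$ with $u_{ij}\in V(T_i)$ and $v_{ij}\in V(T_j)$ that avoid the other vertices of the cycles. Add each path $Q_{ij}-u_{ij}$ to $T_j$, and let $C$ be the resulting forest. Let $Y$ be the set of $2p$ cycle edges outside $C$. Adding any two edges of $Y$ to $C$ creates no cycle except possibly one $Q_{ij}$, and so gives an independent set. Thus $(M/C)|Y$ is simple with rank at most $m+c$, contrary to the choice of $m$.

We can therefore destroy all short independent cycles by deleting fewer than $z$ vertices from each component, at a cost of $O(zr)$ edges. Now apply Lemma~\ref{balls} with $\theta=\delta/2$, and delete the edges between different parts. In each part $W$, the fundamental cycles of a breadth-first tree grown from the centre are short, so the edges have rank $|W|-1$. Any cycle in $W$ can be extended by pendant edges to a set of $|W|$ edges, so it is dependent. Since forests are independent, the remaining edges form a graphic restriction of $M$. In total we have deleted at most $\delta|M|+r(2\delta^{-1}\log r)^c+O(zr\log r)$ elements, as required.
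\end{proof}

\end{document}
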